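# Garland vanishing and property (T) for the tame covers of a $p$-adically uniformized variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Garland's vanishing theorem holds for every tamely ramified finite étale cover of a compact quotient of Drinfeld's half space of dimension $n\ge2$. The cover need not be a congruence cover, nor be uniformized itself. Its Berkovich space has a Kazhdan fundamental group and no unitary cohomology in degrees $0<k<n$. We deduce that its Albanese variety has good reduction, as does every curve that it dominates.

*Mathematics Subject Classification:* 14G22, 14F35, 14G35, 22D55.

*Keywords:* Drinfeld half space, non-congruence covers, Berkovich skeleton, Hodge index theorem, property (T).

**Contents.** Introduction. 1. Background. 2. Spectral gap on the strata. 3. Cohomology of tame covers.

## Introduction

Let $K$ be a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$, let $\mathbf C$ be the completion of an algebraic closure of $K$, and let $\Omega\subset\mathbb P^n_K$ be Drinfeld's half space, with $n\ge2$. A torsion-free cocompact lattice $\Lambda\subset PGL_{n+1}(K)$ defines a smooth projective variety $X=\Lambda\backslash\Omega$. We consider

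- a connected finite étale cover $Z\to X_{\mathbf C}$,
- which is *tame* in the sense of 1.3.1, as it always is when its Galois closure has degree prime to $p$,
- and the topological space $|Z|$ underlying its Berkovich analytification.

In characteristic zero, $X$ is a compact quotient of the complex ball. Examples are Mumford's fake projective plane [19] and certain unitary Shimura varieties attached to division algebras [24, 27]. It is a long-standing question whether such a variety has a finite étale cover with non-zero first Betti number.

Two families of covers are understood. The congruence covers of these Shimura varieties have $b_1=0$, cf. [23, 7]. For the covers $\Lambda'\backslash\Omega$ with $\Lambda'\subset\Lambda$, the space $|Z|$ retracts onto a quotient of the Bruhat–Tits building. The group $\Lambda'$ has property (T), the intermediate cohomology of $|Z|$ vanishes by Garland [9] and Casselman [6], and the $\ell$-adic cohomology is described in [26, 13]. These results depend on automorphic forms or on the building. Neither is available for a general cover, and we know of no earlier vanishing theorem for $|Z|$ that applies to all covers of degree prime to $p$.

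The question on $b_1$ has two parts, given by the toric and the abelian part of the reduction of the Albanese variety. The purpose of this article is to settle the toric part for all tame covers, along with its analogue in higher degrees. The main result is the following, cf. 3.1.2.

**Theorem.** *For every connected tame cover $Z\to X_{\mathbf C}$,*

- *$H^k(|Z|,\mathcal V)=0$ for $0<k<n$ and every unitary local system $\mathcal V$ of Hilbert spaces;*
- *the group $\pi_1(|Z|)$ has Kazhdan's property (T).*

There is no restriction on $q$ or on the characteristic of $K$. The proof gives a spectral gap of at least $(\sqrt q-1)^2/(q+1)$, independent of $Z$.

The skeleton of $Z$ is a branched cover of a quotient of the building. Its links are not known, and we cannot compute their spectra. They are, however, dual graphs of curves on projective surfaces. The new point, in §2.2, is that the Hodge index theorem forces these graphs to expand at least as well as the incidence graph of $\mathbb P^2(\mathbb F_q)$, however the cover is ramified.

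The Hodge index theorem was applied to covers of surfaces by Nori [21]. The link between having one positive eigenvalue and local spectral expansion is central to [1]. We pass from the local to the global statement by Garland's method, in the form of the angle criteria of Dymara–Januszkiewicz [8], Kassabov [14] and Grinbaum-Reizes–Oppenheim [10]. As our complexes have no chamber-transitive group, we include the argument. For the finite covers of moduli spaces of curves, a vanishing theorem for dual complexes is due to Boggi, by a different method, cf. [22].

In §3.2 we draw the geometric consequences, cf. 3.2.1–3.2.3.

**Theorem.** *For every connected tame cover $Z\to X_{\mathbf C}$,*

- *the Albanese variety of $Z$ has good reduction over $\mathbf C$;*
- *every smooth projective curve dominated by $Z$ has good reduction over $\mathbf C$;*
- *for $\ell\ne p$ and $0<k<n$, the monodromy operator on $H^k(Z,\mathbb Q_\ell)$ satisfies $N^k=0$.*

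This falls short of a full answer to the question on $b_1$. We do not exclude a non-zero Albanese variety with good reduction, and we prove nothing about wildly ramified covers.

## 1. Background

### 1.1. On angles between subspaces

**1.1.1. Notation.** For a subspace $U$ of a finite-dimensional Euclidean space, $P_U$ is the orthogonal projection onto $U$. For $U'\subset U$ we put $U\ominus U'=U\cap U'^\perp$. For two subspaces $U,V$ we put
$$c(U,V)=\|P_UP_V-P_{U\cap V}\|.$$
This is the least $c\ge0$ such that $|\langle u,v\rangle|\le c\|u\|\|v\|$ for all $u\in U\ominus(U\cap V)$ and $v\in V\ominus(U\cap V)$.

*Remark.* If the ambient space is $U\oplus V$, then $c(U^\perp,V^\perp)=c(U,V)$. Indeed, for $U\neq0$ the projection onto $U$ along $V$ has norm $(1-c(U,V)^2)^{-1/2}$, and its adjoint is the projection onto $V^\perp$ along $U^\perp$.

**1.1.2. Lemma** (Kassabov [14]). *Suppose that $c(U,W)\le\alpha$, $c(V,W)\le\beta$ and $c(U,V)\le\gamma$, with $\alpha,\beta,\gamma<1$. Then*
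$$c(U\cap W,V\cap W)\le\frac{\gamma+\alpha\beta}{\sqrt{(1-\alpha^2)(1-\beta^2)}}.$$

*Proof.* Intersecting all the spaces with $(U\cap V\cap W)^\perp$, we may assume $U\cap V\cap W=0$. Put
$$E_1=V\cap W,\qquad E_2=U\cap W,\qquad E_3=U\cap V,\qquad E=E_1+E_2+E_3.$$
The projections of $E_1$ and $E_2$ to $E\ominus E_3$ are injective. Their images lie in $V\ominus E_3$ and $U\ominus E_3$ respectively, which meet only in $0$. Hence the sum defining $E$ is direct.

Let $E_i^*$ be the orthogonal complement in $E$ of the sum of the two other $E_j$, so that $E=E_1^*\oplus E_2^*\oplus E_3^*$. Inside $E\ominus E_3$, the spaces $E_2^*$ and $E_1^*$ are the orthogonal complements of the two images above. The remark gives $c(E_1^*,E_2^*)\le\gamma$. In the same way $c(E_1^*,E_3^*)\le\alpha$ and $c(E_2^*,E_3^*)\le\beta$.

Let $Q$ be the orthogonal projection of $E$ onto $E\ominus E_3^*=E_1\oplus E_2$. In this space, $QE_1^*$ and $QE_2^*$ are the orthogonal complements of $E_2$ and $E_1$. For unit vectors $x\in E_1^*$ and $y\in E_2^*$ we have
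$$|\langle Qx,Qy\rangle|\le\gamma+\alpha\beta,\qquad\|Qx\|^2\ge1-\alpha^2,\qquad\|Qy\|^2\ge1-\beta^2.$$
This bounds $c(QE_1^*,QE_2^*)$, which equals $c(E_1,E_2)$ by the remark. ∎

**1.1.3. Notation.** Let $I=\mathbb Z/(n+1)\mathbb Z$, ordered as $\{0,\dots,n\}$, and put
$$\kappa=\frac{\sqrt q}{q+1},\qquad\varepsilon=1-2\kappa=\frac{(\sqrt q-1)^2}{q+1}>0.$$
We define numbers $\gamma^T_{ij}$ for $T\subset I$ and distinct $i,j\notin T$, as follows.

- $\gamma^\emptyset_{ij}=\kappa$ if $i-j=\pm1$, and $\gamma_{ij}^\emptyset=0$ otherwise.
- If $t$ is larger than every element of $T$, then
$$\gamma^{T\cup\{t\}}_{ij}=\frac{\gamma^T_{ij}+\gamma^T_{it}\gamma^T_{jt}}{\sqrt{\bigl(1-(\gamma^T_{it})^2\bigr)\bigl(1-(\gamma^T_{jt})^2\bigr)}}.$$

**1.1.4. Lemma.** *These numbers are well defined and lie in $[0,1)$. For all real $(x_i)_{i\notin T}$,*
$$\sum_ix_i^2-\sum_{i\ne j}\gamma^T_{ij}x_ix_j\ \ge\ \varepsilon\sum_ix_i^2.$$

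Here and below, sums over $i\neq j$ are over ordered pairs.

*Proof.* For $T=\emptyset$ the inequality holds because the adjacency matrix of a cycle has norm $2$.

Assume it for $T$, and drop the superscript. Taking two coordinates equal to $1$ and the others zero gives $\gamma_{ij}\le1-\varepsilon$, so the next numbers are defined. Substituting $x_t=\sum_{i\ne t}\gamma_{it}x_i$ gives, with $i,j\notin T\cup\{t\}$,
$$\sum_i(1-\gamma_{it}^2)x_i^2-\sum_{i\ne j}(\gamma_{ij}+\gamma_{it}\gamma_{jt})x_ix_j\ \ge\ \varepsilon\sum_ix_i^2.$$
Put $y_i=(1-\gamma_{it}^2)^{1/2}x_i$. Since $|y_i|\le|x_i|$, this gives the inequality for $T\cup\{t\}$. ∎

### 1.2. Geometry of $p$-adically uniformized varieties

The following facts are in [20] and [13, §4, §6]. The space $\Omega$ has a strictly semistable formal model whose dual complex is the building of $PGL_{n+1}(K)$. Its quotient by $\Lambda$ is the completion of a projective semistable model $\mathcal X$ of $X$.

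Let $\mathbb F=\overline{\mathbb F}_q$. Let $B^m$ be obtained from $\mathbb P^m_{\mathbb F}$ by blowing up the $\mathbb F_q$-rational linear subspaces, in order of increasing dimension. A simplex of the building is a periodic chain of lattices, whose successive quotients have dimensions $d_1,\dots,d_s$ with sum $n+1$. The corresponding closed stratum of the geometric special fibre is
$$B^{d_1-1}\times\dots\times B^{d_s-1}.$$
Its boundary divisors correspond to the proper non-zero subspaces of these quotients. The complement of the boundary is a product of complements of hyperplanes, and is therefore affine.

Each vertex of the building has a type in $I$. *Until 3.1.2 we assume that $\Lambda$ preserves types.* Components of the same type are disjoint, and $\Lambda$ acts freely on the building. So $\mathcal X$ is strictly semistable, and its closed strata are the products above.

**1.2.1. Notation.** Let $X^{(i)}$ be the union of the components of type $i$ of $\mathcal X_{\mathbb F}$. For $J\subsetneq I$, put
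$$X_J=\bigcap_{i\notin J}X^{(i)}.$$
It is smooth and projective, of pure dimension $|J|$.

**1.2.2.** Let $S$ be a component of the surface $X_{\{i,j\}}$. Its boundary consists of two families of pairwise disjoint rational curves, $S\cap X_{\{i\}}$ and $S\cap X_{\{j\}}$. Each curve of one family meets the other family transversally in $q+1$ points, and these crossings are the points of $S\cap X_\emptyset$. There are two cases.

- If $i-j=\pm1$, then $S\simeq B^2$. One family consists of the exceptional curves, of self-intersection $-1$. The other consists of the strict transforms of the rational lines, of self-intersection $1-(q+1)=-q$.
- Otherwise $S\simeq\mathbb P^1\times\mathbb P^1$. The families are the rational fibres of the two projections, of self-intersection $0$.

### 1.3. Tame covers and their skeleta

Let $\breve K\subset\mathbf C$ be the completed maximal unramified extension of $K$.

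**1.3.1. Definition.** A finite étale cover $Z\to X_{\mathbf C}$ is *tame* if, for some finite extension $L/\breve K$, it comes from a cover $Z_L\to X_L$ that is tamely ramified at the generic points of the special fibre of $\mathcal X_{\mathcal O_L}$.

*Remark.* Every cover is defined over some $L$, together with its automorphisms. Hence a cover whose Galois closure has degree prime to $p$ is tame. So is a Galois cover of degree prime to $p$ of a tame cover.

Fix a connected tame cover $Z$, and let $\pi:\mathcal Z\to\mathcal X_{\mathcal O_L}$ be the normalization in $Z_L$. We give both schemes the log structure defined by the special fibre.

The base is log regular. By the logarithmic purity theorem ([18, Thm. 3.3], [12, Thm. 7.6]), the normalization of a log regular scheme in a cover of its interior that is tame in codimension one is Kummer étale over it, and is log regular. Explicitly, let $z$ be a closed point of $\mathcal Z$, let $x=\pi(z)$, and let $P$ and $Q$ be the characteristic monoids at $x$ and $z$. Then

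- $P$ is saturated and spans a simplicial cone, whose facets correspond to the components of the special fibre through $x$;
- $P\subset Q$, and every element of $Q$ has a positive multiple in $P$;
- the henselized local rings satisfy $\mathcal O^h_z\simeq\mathcal O^h_x\otimes_{\mathbb Z[P]}\mathbb Z[Q]$.

**1.3.2. Notation.** Let $Z_J$ be the reduced inverse image of $X_J$ in $\mathcal Z$. Its connected components are the *$J$-strata*. The points of the finite set $\mathcal C=Z_\emptyset$ are the *chambers*. The *weight* of a chamber $z$ is
$$w(z)=[Q^{\mathrm{gp}}:P^{\mathrm{gp}}].$$

**1.3.3. Lemma.**

1. *Each $J$-stratum is an integral normal projective variety, finite and surjective over a component of $X_J$.*
2. *Let $S'$ be an $\{i,j\}$-stratum, with image $S$. Then $S'\to S$ is flat. Its local degree at a chamber $z\in S'$ is $w(z)/e$, where $e$ depends only on $S'$.*

*Proof.* Near $x$, the subscheme $X_J$ is defined by $P\smallsetminus F$, for a face $F$ of $P$. Let $F'$ be the face of $Q$ formed by the elements with a positive multiple in $F$. In $\mathcal O^h_z$, the ideals generated by $P\smallsetminus F$ and by $Q\smallsetminus F'$ have the same radical. The quotient by the second ideal is log regular, hence normal [15, 7.2 and 4.1], and it has dimension $|J|$. It is therefore the henselized local ring of $Z_J$. This gives (1).

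A finite surjective map from a normal surface to a smooth surface is flat. At a chamber, the completed local rings of $S$ and $S'$ are $\mathbb F[[F]]\subset\mathbb F[[F']]$, so the local degree is $[F'^{\mathrm{gp}}:F^{\mathrm{gp}}]$. Since $P$ is saturated, $F'^{\mathrm{gp}}\cap P^{\mathrm{gp}}=F^{\mathrm{gp}}$. Hence
$$w(z)=[F'^{\mathrm{gp}}:F^{\mathrm{gp}}]\cdot[Q^{\mathrm{gp}}/F'^{\mathrm{gp}}:P^{\mathrm{gp}}/F^{\mathrm{gp}}].$$
The last factor is the index of the characteristic groups at the generic point of $S'$. It does not depend on $z$. ∎

In particular every stratum contains a chamber, and for $J\subset J'\subsetneq I$ every $J$-stratum lies in exactly one $J'$-stratum.

**1.3.4. Definition.** The *skeleton* $\Sigma$ is the finite complex having, for each $J$-stratum, one simplex with vertices indexed by $I\smallsetminus J$. The faces of this simplex are given by the strata that contain the given one.

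Thus $\Sigma$ has dimension $n$ and its $n$-simplices are the chambers. Its closed simplices are embedded, because their vertices have distinct types.

**1.3.5. Proposition** (cf. [17]). *After enlarging $L$, the space $|Z|$ is homotopy equivalent to $\Sigma$.*

*Proof.* The characteristic sheaf of $\mathcal Z$ is a subsheaf of the pull-back of that of $\mathcal X_{\mathcal O_L}$, tensored with $\mathbb Q$. It is therefore defined in the Zariski topology. By the local description above, the fan of $\mathcal Z$ in the sense of [15, §10] is the cone over $\Sigma$.

The scheme $\mathcal Z$ is log smooth over $\mathcal O_L$. By the toroidal semistable reduction theorem ([16], and [25, §1] over a discrete valuation ring), after enlarging $L$ and normalizing again, a subdivision of this fan defines a proper strictly semistable model $\mathcal Z'$ of $Z_L$. The dual complex of $\mathcal Z'$ is a subdivision of $\Sigma$. Finally, by [4, §5], the Berkovich space of the generic fibre of $\mathcal Z'\otimes\mathcal O_{\mathbf C}$ retracts by deformation onto this dual complex. ∎

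We fix such an $L$ from now on.

## 2. Spectral gap on the strata

Let $H$ be the space of real functions on $\mathcal C$, with scalar product
$$\langle f,g\rangle=\sum_{z\in\mathcal C}w(z)f(z)g(z).$$
For $J\subsetneq I$, let $H_J$ be the subspace of functions that are constant on the chambers of each $J$-stratum. The orthogonal projection $P_J$ onto $H_J$ is the weighted average over each $J$-stratum.

### 2.1. Connectedness of the boundaries

**2.1.1. Lemma.** *For $\emptyset\ne J\subsetneq I$ we have $H_J=\bigcap_{j\in J}H_{\{j\}}$. Consequently $H_J\cap H_{J'}=H_{J\cup J'}$ whenever $J\cup J'\ne I$.*

*Proof.* The inclusion from left to right is clear. For the converse we use induction on $|J|$, the case $|J|=1$ being trivial. Let $|J|\ge2$, let $f$ belong to the right-hand side, and let $Y$ be a $J$-stratum.

Let $\partial Y$ be the union of the $(J\smallsetminus\{j\})$-strata contained in $Y$, for $j\in J$. The open set $Y\smallsetminus\partial Y$ is finite over an open stratum of $\mathcal X_{\mathbb F}$, so it is affine. In a complete integral variety of dimension at least $2$, the complement of a non-empty affine open set is connected [11, II.6.2]. Hence $\partial Y$ is connected.

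By induction, $f$ is constant on the chambers of each irreducible component of $\partial Y$. If two distinct components meet, they are strata for $J\smallsetminus\{j\}$ and $J\smallsetminus\{j'\}$ with $j\ne j'$. They then share a $(J\smallsetminus\{j,j'\})$-stratum, and so a chamber. All the constants are therefore equal. ∎

*Remark.* An induction along closed strata with affine open parts is carried out in all cohomological degrees in [5, §3], for Newton strata. Here we need only degree zero.

### 2.2. Two-dimensional strata

**2.2.1. Proposition.** *For distinct $i,j\in I$ we have $c(H_{\{i\}},H_{\{j\}})\le\gamma^\emptyset_{ij}$.*

*Proof.* Fix an $\{i,j\}$-stratum $S'$, and write $\pi:S'\to S$ for the map onto its image. Let $-a$ and $-b$ be the self-intersections of the curves of $S\cap X_{\{i\}}$ and of $S\cap X_{\{j\}}$. By 1.2.2, either $\{a,b\}=\{1,q\}$ or $a=b=0$. In both cases
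$$\gamma^\emptyset_{ij}=\frac{\sqrt{ab}}{q+1}.$$

Let $\delta(z)$ be the local degree of $\pi$ at a chamber $z\in S'$. For functions on these chambers put
$$(f,g)=\sum_{z\in\mathcal C\cap S'}\delta(z)f(z)g(z).$$
By 1.3.3, this is a constant multiple of the contribution of $S'$ to $\langle f,g\rangle$.

Let $E'\subset S'$ be a one-dimensional stratum, with image $E\subset S$. Strata of the same kind are disjoint, so $E'$ is a connected component of $\pi^{-1}(E)$. The part of $\pi^*E$ supported on $E'$ is therefore an effective *Cartier* divisor, which we denote by $D_{E'}$. For $f\in H_{\{i\}}$ and $g\in H_{\{j\}}$ put
$$D(f,g)=\sum_{E'}f(E')D_{E'}+\sum_{E''}g(E'')D_{E''},$$
where $E'$ runs over the $\{i\}$-strata and $E''$ over the $\{j\}$-strata contained in $S'$.

**2.2.2. Lemma.** *The intersection numbers on $S'$ are given by*
$$D(f,g)\cdot D(f',g')=(f,g')+(g,f')-\frac a{q+1}(f,f')-\frac b{q+1}(g,g').$$

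*Proof.* Distinct curves of the same family do not meet. A curve $E'$ of the first family and a curve $E''$ of the second meet only in chambers. At such a chamber $z$, the divisors $D_{E'}$ and $D_{E''}$ are defined by the pull-backs of two local coordinates on $S$. Their local intersection number is thus the length of the fibre of $\pi$ at $z$, which is $\delta(z)$ by flatness. This gives the first two terms.

It remains to compute $D_{E'}^2$. The map $D_{E'}\to E$ is finite and flat; let $m$ be its degree. The other components of $\pi^*E$ are disjoint from $E'$, so the projection formula gives
$$D_{E'}^2=D_{E'}\cdot\pi^*E=-am.$$
The curve $E$ contains $q+1$ points of $X_\emptyset$. Above each of them, the numbers $\delta(z)$ for $z\in E'$ add up to $m$. Hence
$$D_{E'}^2=-\frac a{q+1}\sum_{z\in\mathcal C\cap E'}\delta(z).$$
This gives the third term, and the fourth is obtained in the same way. ∎

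By the lemma,
$$D(1,1)^2=\Bigl(2-\frac{a+b}{q+1}\Bigr)(1,1)>0.$$
Now let $f\in H_{\{i\}}$ and $g\in H_{\{j\}}$ be orthogonal to $H_{\{i,j\}}$, so that $(f,1)=(g,1)=0$. Then $D(tf,g)\cdot D(1,1)=0$ for every real $t$. The Hodge index theorem, applied to the pull-backs of these divisors to a resolution of $S'$, gives $D(tf,g)^2\le0$. In other words,
$$2t(q+1)(f,g)\le at^2(f,f)+b(g,g)\qquad\text{for all }t\in\mathbb R.$$
It follows that
$$|(f,g)|\le\frac{\sqrt{ab}}{q+1}(f,f)^{1/2}(g,g)^{1/2}.$$
This inequality is unchanged if $\delta$ is replaced by $w$. Summing over $S'$ and applying the Cauchy–Schwarz inequality gives $|\langle f,g\rangle|\le\gamma^\emptyset_{ij}\|f\|\|g\|$. Since $H_{\{i\}}\cap H_{\{j\}}=H_{\{i,j\}}$ by 2.1.1, the proposition follows. ∎

*Remarks.*

1. The bound is always attained, as one sees by pulling back eigenfunctions of the incidence graph of $\mathbb P^2(\mathbb F_q)$. The dual graph of the boundary of a tame cover of $B^2$ can nevertheless be very different from that graph. For example, extract the $m$-th roots of all ratios of rational linear forms, with $p\nmid m$. Each boundary curve then has $m^{q^2-1}$ curves above it, and each of these passes through $(q+1)m^{q-1}$ crossings.

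2. The equality $a+b=q+1$ on $B^2$ gives only $\sqrt{ab}/(q+1)\le\frac12$, which would mean $\varepsilon=0$. This borderline value occurs for totally degenerate abelian surfaces, whose skeleton is a torus. The strict inequality comes from $a\neq b$.

### 2.3. Strata of higher dimension

**2.3.1. Proposition.** *Let $T\subset I$ and let $i,j\notin T$ be distinct, with $T\cup\{i,j\}\ne I$. Then*
$$\|P_{T\cup\{i\}}P_{T\cup\{j\}}-P_{T\cup\{i,j\}}\|\le\gamma^T_{ij}.$$

*Proof.* By 2.1.1, the left-hand side is $c(H_{T\cup\{i\}},H_{T\cup\{j\}})$. We use induction on $|T|$. The case $T=\emptyset$ is 2.2.1.

Otherwise write $T=T_0\sqcup\{t\}$, with $t$ the largest element of $T$, and put
$$U=H_{T_0\cup\{i\}},\qquad V=H_{T_0\cup\{j\}},\qquad W=H_{T_0\cup\{t\}}.$$
By induction, $c(U,W)$, $c(V,W)$ and $c(U,V)$ are at most $\gamma^{T_0}_{it}$, $\gamma^{T_0}_{jt}$ and $\gamma^{T_0}_{ij}$ respectively. These numbers are less than $1$ by 1.1.4. By 2.1.1 we have $U\cap W=H_{T\cup\{i\}}$ and $V\cap W=H_{T\cup\{j\}}$. Lemma 1.1.2 now gives the bound $\gamma^T_{ij}$. ∎

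**2.3.2. Notation.** Let $\mathcal V$ be a local system of complex Hilbert spaces on $\Sigma$ with unitary monodromy. For a simplex $\sigma$, let $\mathcal V(\sigma)$ be the space of flat sections over the closed simplex. Put
$$H(\mathcal V)=\bigoplus_{z\in\mathcal C}\mathcal V(z),\qquad\|f\|^2=\sum_zw(z)\|f(z)\|^2.$$
Let $H_J(\mathcal V)$ be the direct sum of the $\mathcal V(\sigma)$, for $\sigma$ running over the simplices attached to the $J$-strata. Extending a flat section from $\sigma$ to each chamber containing it identifies $H_J(\mathcal V)$ with a closed subspace of $H(\mathcal V)$. We again write $P_J$ for the orthogonal projection.

**2.3.3. Corollary.** *The inequality of 2.3.1 holds on $H(\mathcal V)$.*

*Proof.* The operator is an orthogonal sum of blocks, one for each $(T\cup\{i,j\})$-stratum. Let $\sigma$ be the simplex attached to such a stratum. For every chamber $z$ containing $\sigma$, identify $\mathcal V(z)$ with $\mathcal V(\sigma)$. The block then becomes the corresponding scalar block tensored with the identity of $\mathcal V(\sigma)$, and it satisfies the same bound. ∎

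## 3. Cohomology of tame covers

### 3.1. Vanishing and property (T)

For $0\le r\le n$, let $C_r$ be the space of alternating families
$$f(j_1,\dots,j_r)\in H_{\{j_1,\dots,j_r\}}(\mathcal V),$$
indexed by $r$-tuples of distinct elements of $I$. When a subset $J$ appears as an argument of $f$, its elements are listed in increasing order. We put $\|f\|^2=\sum_{|J|=r}\|f(J)\|^2$, and we define $d:C_r\to C_{r-1}$ by
$$(df)(T)=\sum_{i\notin T}f(i,T).$$

The $k$-simplices of $\Sigma$ are the $J$-strata with $|J|=n-k$, and the order of their types orients them. Up to a sign on each summand, $(C_{n-k},d)$ is therefore the cellular cochain complex $C^k(\Sigma,\mathcal V)$. The adjoint of $d$ is
$$(d^*f)(j_0,\dots,j_r)=P_{\{j_0,\dots,j_r\}}\sum_{s=0}^r(-1)^sf(j_0,\dots,\widehat{j_s},\dots,j_r).$$

**3.1.1. Proposition.** *For $0<r<n$ and $f\in C_r$,*
$$\|df\|^2+\|d^*f\|^2\ge r\varepsilon\|f\|^2.$$

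*Proof.* Below, $T$ runs over the subsets of $I$ with $r-1$ elements, and $i,j$ run over $I\smallsetminus T$. The set $T\cup\{i,j\}$ has at most $r+1\le n$ elements, so it is different from $I$. We have
$$\|df\|^2=\sum_T\Bigl(\sum_i\|f(i,T)\|^2+\sum_{i\ne j}\langle f(i,T),f(j,T)\rangle\Bigr).$$

The first two terms of $(d^*f)(j,i,T)$ are $P_{T\cup\{i,j\}}\bigl(f(i,T)-f(j,T)\bigr)$. Expanding $\|d^*f\|^2$ and discarding the diagonal terms, which are non-negative, we obtain
$$\|d^*f\|^2\ge-\sum_T\sum_{i\ne j}\langle P_{T\cup\{i,j\}}f(i,T),f(j,T)\rangle.$$

Since $f(i,T)\in H_{T\cup\{i\}}(\mathcal V)$ and $f(j,T)\in H_{T\cup\{j\}}(\mathcal V)$, Corollary 2.3.3 gives
$$\bigl|\langle(1-P_{T\cup\{i,j\}})f(i,T),f(j,T)\rangle\bigr|\le\gamma^T_{ij}\|f(i,T)\|\|f(j,T)\|.$$
We add the first two displays and apply 1.1.4 with $x_i=\|f(i,T)\|$. This yields
$$\|df\|^2+\|d^*f\|^2\ge\varepsilon\sum_T\sum_i\|f(i,T)\|^2=r\varepsilon\|f\|^2.\qquad∎$$

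We now drop the assumption that $\Lambda$ preserves types.

**3.1.2. Theorem.** *Let $n\ge2$, let $\Lambda\subset PGL_{n+1}(K)$ be a torsion-free cocompact lattice, and let $Z$ be a connected tame cover of $(\Lambda\backslash\Omega)_{\mathbf C}$. Then*
$$H^k(|Z|,\mathcal V)=0\qquad(0<k<n)$$
*for every unitary local system $\mathcal V$ of Hilbert spaces on $|Z|$. Moreover, $\pi_1(|Z|)$ has property (T).*

*Proof.* Suppose first that $\Lambda$ preserves types. By 1.3.5 we may replace $|Z|$ by $\Sigma$. By 3.1.1, the bounded self-adjoint operator $dd^*+d^*d$ is invertible on $C_{n-k}$. A cocycle $f$ can therefore be written $f=dd^*h+d^*dh$. The last term lies both in the kernel of $d$ and in the image of $d^*$, so it is zero. Hence $f$ is a coboundary.

In general, let $\Lambda'$ be the kernel of $\operatorname{val}\circ\det:\Lambda\to\mathbb Z/(n+1)\mathbb Z$, and put $X'=\Lambda'\backslash\Omega$. The map $X'\to X$ extends to a finite étale map of semistable models. It is a topological covering on Berkovich spaces, since $\Lambda$ acts freely on the building. A connected component $Z'$ of $Z\times_XX'$ is thus a tame cover of $X'_{\mathbf C}$, and $|Z'|\to|Z|$ is a finite topological covering. By transfer, $H^k(|Z|,\mathcal V)$ injects into $H^k(|Z'|,\mathcal V)=0$.

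The group $\pi_1(|Z|)$ has a finitely presented subgroup of finite index. Since $n\ge2$, the case $k=1$ shows that its first cohomology vanishes in every unitary representation. By the Delorme–Guichardet theorem [2, Thm. 2.12.4], it has property (T). ∎

### 3.2. Good reduction and monodromy

**3.2.1. Corollary.** *Under the hypotheses of 3.1.2, the Albanese variety $A$ of $Z$ has good reduction over $\mathbf C$.*

*Proof.* Let $t$ be the toric rank of the reduction of $A$. By Raynaud's uniformization, $\pi_1(|A|)\simeq\mathbb Z^t$, cf. [3, §6.5]. The homomorphism $\pi_1(|Z|)\to\mathbb Z^t$ induced by the Albanese map is zero, because $H^1(|Z|,\mathbb C)=0$.

Suppose that $t>0$, and choose a prime $\ell\ne p$. A subgroup of index $\ell$ in $\mathbb Z^t$ defines a connected topological covering of $|A|$. By GAGA it comes from an étale isogeny $A'\to A$ of degree $\ell$. The Albanese map lifts to $A'$, analytically and hence algebraically. By the universal property of $A$, the isogeny then has a section, which is impossible. ∎

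**3.2.2. Corollary.** *Under the hypotheses of 3.1.2, let $Z\to\Gamma$ be a non-constant morphism to a smooth connected projective curve over $\mathbf C$. Then $\Gamma$ has good reduction.*

*Proof.* The Jacobian of $\Gamma$ is a quotient of $A$, so it has good reduction. This settles genus at most one. In higher genus it shows that the dual graph of the stable reduction $\overline\Gamma$ is a tree.

Suppose that $\overline\Gamma$ has a node. It separates $\overline\Gamma$ into two connected curves of positive genus. Choose a prime $\ell\ne p$ and a connected étale $\mathbb Z/\ell$-torsor on each of the two curves, and glue these torsors above the node. The resulting étale cover of $\overline\Gamma$ consists of two connected curves meeting in $\ell$ points, so its dual graph contains a cycle.

This cover lifts to a cyclic étale cover $\Gamma'\to\Gamma$, and the Jacobian of $\Gamma'$ does not have good reduction. But a connected component of $Z\times_\Gamma\Gamma'$ is a tame cover of $X_{\mathbf C}$, by the remark after 1.3.1, and it dominates $\Gamma'$. This contradicts 3.2.1. ∎

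**3.2.3. Corollary.** *Under the hypotheses of 3.1.2, let $\ell\neq p$ and let $N$ be the logarithm of the unipotent part of the action of inertia on $H^k(Z,\mathbb Q_\ell)$. Then $N^k=0$ for $0<k<n$.*

*Proof.* Pull-back to a finite cover is injective on rational cohomology, so we may assume that $\Lambda$ preserves types. Consider the weight spectral sequence of Rapoport–Zink [23] for the model $\mathcal Z'$ of 1.3.5, cf. also [13, §5].

The filtration that it induces on $H^k$ has graded pieces $E_\infty^{s,k-s}$ for $-k\le s\le k$, and $N$ raises $s$ by $2$. The image of $N^k$ therefore lies in $E_\infty^{k,0}$. This is a quotient of $E_2^{k,0}=H^k(\Sigma,\mathbb Q_\ell)$, which vanishes by 3.1.2. ∎

### 3.3. Summary for ball quotients

Fix

- a finite extension $K/\mathbb Q_p$ and a field isomorphism $\mathbf C\simeq\mathbb C$;
- a torsion-free cocompact lattice $\Lambda\subset PGL_{n+1}(K)$ with $n\ge2$, so that $X(\mathbb C)=\Pi\backslash\mathbb B^n$ for a cocompact lattice $\Pi\subset PU(n,1)$;
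- a subgroup $\Pi'\subset\Pi$, congruence or not, that contains a normal subgroup of $\Pi$ of finite index prime to $p$.

The ball quotient $Z=\Pi'\backslash\mathbb B^n$ is then a tame cover of $X_{\mathbf C}$. By 3.1.2 and its corollaries:

- its Berkovich space has a Kazhdan fundamental group, and the rational cohomology of a wedge of $n$-spheres;
- its Albanese variety, and every curve over which it fibres, has good reduction over $\mathbf C$;
- in particular, it has no non-constant holomorphic map to an elliptic curve whose $j$-invariant is a rational number with denominator divisible by $p$.

With $K=\mathbb Q_2$ and $n=2$, these statements hold for every Galois étale cover of odd degree of Mumford's fake projective plane.
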